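\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sz}{Szemer\'{e}di}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\wirr}{wirr}
\DeclareMathOperator{\tower}{tower}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}

\title{Sparse Graph Regularity Without Pseudorandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin and Vempala proved sparse algorithmic weak and \Szemeredi{} regularity lemmas for \emph{cut pseudorandom} graphs. We ask what remains true when that hypothesis is dropped.

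For weak regularity, we approximate the best $k$-part partition of any weighted graph within a constant factor, plus an arbitrarily small additive error. For \Sz{} regularity, if a weighted graph has a $k$-part partition of relative error $\eps$, then we find one of error $O(\eps^{1/3}\log k)$. Both algorithms take polynomial time for fixed parameters. The dependence on $k$ cannot be removed: there is an absolute constant $\delta_0>0$ such that, for every $\eps$, it is NP-hard to distinguish graphs with a bounded partition of error $\eps$ from graphs in which every bounded partition has error at least $\delta_0$.

We also characterize the graph classes that have a weak regularity lemma, and show that a \Sz{} regularity lemma for \emph{any} class is algorithmic, with the same number of parts.
\end{abstract}

\providecommand{\Szemeredi}{\Sz}

\section{Introduction}

A \emph{regularity lemma} approximates a graph by a model that is constant between the parts of a small vertex partition. The lemma of \Sz{} \cite{Sz} and the weak lemma of Frieze and Kannan \cite{FK} do this for every dense graph. For a sparse graph the error should be small relative to the number of edges, and then a good partition need not exist. Sparse regularity lemmas with this error guarantee therefore carry a hypothesis, such as upper regularity \cite{Koh,BCCZ} or low threshold rank \cite{OGT}. Bodwin and Vempala \cite{BV} unified several such hypotheses under the name \emph{cut pseudorandomness}.

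The weakest conceivable hypothesis is that a good partition exists. In this paper we investigate whether that is already enough to find one. We prove:
\begin{itemize}
\item It is enough for weak regularity, up to a constant factor in the error.
\item It is enough for \Sz{} regularity if good partitions exist at every accuracy, or if the error is below an inverse polylogarithm of the number of parts.
\item It is not enough for \Sz{} regularity in general, unless $\mathrm{P}=\mathrm{NP}$.
\end{itemize}

\subsection{Regular Partitions and Cut Pseudorandomness}

A \emph{graph} $G$ on an $n$-element node set $V$ is given by its fully-weighted adjacency matrix $A$. This is a symmetric nonnegative matrix, scaled so that its entries sum to $1$. Loops are allowed. The row sums form a probability vector $\pi$, which we assume is positive. We write $M(S,T)$ for the sum of a matrix $M$ over $S\times T$, and for a partition $P=\{P_i\}$ we put
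$$\|M\|:=\max_{f,g\in[-1,1]^V}f^TMg,\qquad \|M\|_P:=\sum_{i,j}\big\|M[P_i\times P_j]\big\|.$$
These are the cut norm and the partition norm, up to a factor of $4$. Let $P(x)$ be the index of the part containing $x$, let $\pi_i$ be $\pi$ conditioned on $P_i$, and let
$$A_P(x,y):=A(P_i,P_j)\,\pi_i(x)\pi_j(y)\qquad (x\in P_i,\ y\in P_j).$$

\begin{definition}[Irregularity]
The \emph{weak irregularity} and the \emph{irregularity} of $P$ are
$$\wirr(P):=\|A-A_P\|,\qquad \irr(P):=\|A-A_P\|_P.$$
Their minima over partitions with at most $k$ parts are $\wirr_k(G)$ and $\irr_k(G)$. A class of graphs \emph{has a weak regularity lemma} if for every $\eps>0$ there is a $k$ with $\wirr_k(G)\le\eps$ for all its members. It \emph{has a \Sz{} regularity lemma} if the same holds for $\irr_k$.
\end{definition}

The models in \cite{BV} may use arbitrary node weights in place of $\pi$. This changes the error by at most a constant factor (Lemma \ref{lem:basic}).

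For a positive probability vector $d$, let $D=\diag(d)$ and $|M|_d:=\|D^{-1/2}MD^{-1/2}\|_F$. A \emph{$d$-cut matrix} is a multiple of $D\one_S\one_T^TD$. The \emph{cut decomposition} of \cite{BV} repeatedly selects the unit $d$-cut matrix most correlated with the residual, and projects $A$ onto the span of the matrices selected so far. Everything is measured in $|\cdot|_d$. Say that $G$ is \emph{$(r,K)$ cut pseudorandom} if, for some $d$, the projection after $r$ rounds has norm at most $K$. The main theorem of \cite{BV} concerns $K=O(1)$.

\begin{theorem}[\cite{BV}]\label{thm:bv}
If $G$ is $(\Theta(\eps^{-2}),O(1))$ cut pseudorandom, then $\wirr_k(G)=O(\eps)$ for $k=2^{O(\eps^{-2})}$. If $G$ is $(\tower(\Theta(\eps^{-2})),O(1))$ cut pseudorandom, then $\irr_k(G)=O(\eps)$ for $k=\tower(O(\eps^{-2}))$.
\end{theorem}

The accompanying algorithm takes $d$ as input. If $K$ is tracked through the proof, the tower has height $O(K^2/\eps^2)$.

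\subsection{Beyond Cut Pseudorandomness}

It is convenient to use a condition that does not refer to a greedy process.

\begin{definition}[Tameness]
$G$ is \emph{$(K,\rho)$-tame} if $\|A-M\|\le\rho$ and $|M|_d\le K$ for some matrix $M$ and some positive probability vector $d$.
\end{definition}

An $(r,K)$ cut pseudorandom graph is $(K,4K/\sqrt r)$-tame \cite[Sections 2.3 and 3.1]{BV}. All our algorithms are deterministic. We say \emph{FPT time} for a function of the numerical parameters times a fixed polynomial in the size of $G$.

\begin{theorem}[Weak Regularity for All Graphs]\label{thm:weak}
Given $G$ and an integer $s\ge1$, one can find in polynomial time (in $s$ and the size of $G$) a vector $d$, a sum $M$ of at most $s$ $d$-cut matrices, and a partition $W$ with at most $4^s$ parts, such that $\|A-M\|$ and $\wirr(W)$ are
\begin{itemize}
\item $O(\rho+K/\sqrt s)$ whenever $G$ is $(K,\rho)$-tame, and
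\item $O(\rho+\sqrt{r/s})$ whenever $\|A-L\|\le\rho$ for some matrix $L$ of rank at most $r$.
\end{itemize}
\end{theorem}

The first bound contains the weak half of Theorem \ref{thm:bv}, and the algorithm finds the node weights itself. The second applies to every graph that has a cut approximation at all.

\begin{theorem}[\Sz{} Regularity for Tame Graphs]\label{thm:tame}~
\begin{enumerate}
\item[(i)] For $K\ge1$ and $0<\eps<1$ there is $k=\tower(O(\eps^{-2}\log 2K))$ such that every $(K,k^{-2})$-tame graph has $\irr_k(G)\le\eps$.
\item[(ii)] Given $G,k,s$ and $\theta>0$, one can find in FPT time partitions $P,P'$ with at most $k$ parts such that
$$\irr(P)\le\irr_k(G)+2k\wirr(W)+\theta,\qquad \wirr(P')\le\wirr_k(G)+2\wirr(W)+\theta,$$
where $W$ is the partition from Theorem \ref{thm:weak}.
\end{enumerate}
\end{theorem}

Part (i) contains the other half of Theorem \ref{thm:bv}, and lowers the dependence of the height on $K$ from quadratic to logarithmic. The two theorems have the following consequences.

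\begin{corollary}[Graph Classes]\label{cor:classes}~
\begin{enumerate}
\item[(a)] A class has a weak regularity lemma if and only if for every $\eps>0$ there is an $r$ such that all its members are $(r,\eps\sqrt r)$ cut pseudorandom.
\item[(b)] If all members are $(r,K(r))$ cut pseudorandom for all $r$, where $K(r)=2^{o(\log^*r)}$, then the class has a \Sz{} regularity lemma.
\item[(c)] On any class with a weak regularity lemma, and for any fixed $k,\theta$, a partition with at most $k$ parts and irregularity at most $\irr_k(G)+\theta$ can be found in polynomial time. So every \Sz{} regularity lemma is algorithmic, with the same number of parts.
\item[(d)] For every graph, a partition with at most $k$ parts and weak irregularity $O(\wirr_k(G)+\theta)$ can be found in FPT time.
\end{enumerate}
\end{corollary}

\subsection{\Sz{} Regularity for All Graphs}

Suppose we know only that $\irr_k(G)\le\eps$. Theorem \ref{thm:tame} then gives irregularity $O(k\eps)$. Our main algorithmic result tolerates exponentially larger $k$.

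\begin{theorem}[\Sz{} Regularity for All Graphs]\label{thm:all}
Given $k\ge2$, $\eps>0$ and any graph with $\irr_k(G)\le\eps$, one can find in FPT time a partition $P$ with at most $k$ parts and $\irr(P)=O(\eps^{1/3}\log k)$.
\end{theorem}

One would most like an analogue of Corollary \ref{cor:classes}(d), with no dependence on $k$ in the error. This is false unless $\mathrm P=\mathrm{NP}$, even if we allow any error tending to $0$ with $\eps$, and any bounded number of parts.

\begin{theorem}[Hardness]\label{thm:hard}
There is an absolute constant $\delta_0>0$ with the following property. For every $\eps>0$ there are $k=2^{2^{\poly(1/\eps)}}$ and $\alpha>0$ such that it is NP-hard to distinguish weighted graphs with $\irr_k(G)\le\eps$ from those in which every partition with at most $n^{\alpha}$ parts has irregularity at least $\delta_0$.
\end{theorem}

The hardness of the search problem follows, because the irregularity of a given partition can be approximated within a constant factor \cite{AN}. Theorems \ref{thm:all} and \ref{thm:hard} are not tight against each other. Small error is attainable when $\eps\ll(\log k)^{-3}$, and it is NP-hard to attain when $\eps=(\log\log k)^{-c}$ for a small constant $c$. We leave the range in between open, and we do not know whether the exponent $1/3$ is optimal.

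\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Notion & Hypothesis & Error obtained & Reference\\
\midrule
Both & Cut pseudorandom & $O(\eps)$ & \cite{BV}\\
Weak & None & $O(\wirr_k+\theta)$ & Corollary \ref{cor:classes}(d)\\
\Sz{} & Class has a weak lemma & $\irr_k+\theta$ & Corollary \ref{cor:classes}(c)\\
\Sz{} & $\irr_k\le\eps$ & $O(\eps^{1/3}\log k)$ & Theorem \ref{thm:all}\\
\Sz{} & $\irr_k\le\eps$ & below $\delta_0$ is NP-hard & Theorem \ref{thm:hard}\\
\bottomrule
\end{tabular}
\caption{Finding regular partitions of sparse weighted graphs.}
\end{table}

\subsection{Comparison with Prior Work}

Algorithmic sparse regularity lemmas are known under boundedness hypotheses \cite{ACHKRS,CCF}, under $L^p$ regularity for all $p>1$ \cite{BK}, and under low threshold rank \cite{OGT}. Existence is known for $L^p$ regular graphs and hypergraphs \cite{BCCZ,DKK}, and Mehrdad \cite{Meh} recently extended weak regularity to $L\log L$ upper regular graphs. The lemmas of Scott \cite{Scott} and Ivan and Vladu \cite{IV} apply to all graphs. However, the first lets the irregular pairs contain most of the edges, and the size of the second grows with the logarithm of the inverse density.

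For \emph{dense} graphs, Fischer, Matsliah and Shapira \cite{FMS} and Fox, Lov\'asz and Zhao \cite{FLZ} find a $k$-part regular partition whenever one exists, with a small loss in the error. Theorem \ref{thm:hard} shows that this cannot extend to sparse weighted graphs. It differs from the co-NP-completeness of checking a given partition \cite{ADLRY}, since that problem has a constant-factor approximation. We know of no earlier form of Theorem \ref{thm:all} or \ref{thm:hard}.

Theorems \ref{thm:weak} and \ref{thm:tame} are closer to known arguments. The first adds Grothendieck factorization and an optimization of the node weights to the decompositions of \cite{FK,OGT,BV}. Theorem \ref{thm:tame}(i) uses the entropy increment of \cite{Tao,Fox,MS}, and its factor $\eps^{-2}$ is necessary by \cite{FL}. Theorem \ref{thm:tame}(ii) follows the search strategy of \cite{FLZ}.

\section{Partitions and Matrix Norms}

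A \emph{$P$-test} is a convex combination of functions of the form
$$F(x,y)=f(x,P(y))\,g(y,P(x)),\qquad |f|,|g|\le1.$$
Thus $\|M\|_P$ is the maximum of $\langle M,F\rangle$ over $P$-tests. The indicator of an equation $\varphi(x,P(y))=\psi(y,P(x))$ is a $P$-test, since it equals $\E\,\xi(\varphi)\xi(\psi)$ for a uniformly random sign function $\xi$.

The matrix $A_P$ is the law of a \emph{resampled edge} $(\tilde X,\tilde Y)$: draw $(X,Y)$ from $A$, and redraw each endpoint independently from $\pi$ conditioned on its part. So $\irr(P)$ measures how well $P$-tests distinguish edges from resampled edges.

\begin{lemma}\label{lem:basic}
Let $P$ have at most $k$ parts.
\begin{enumerate}
\item[(a)] If $M(x,y)=d(x)d(y)h(P(x),P(y))$ with $d$ positive, then $\wirr(P)\le6\|A-M\|$ and $\irr(P)\le6\|A-M\|_P$.
\item[(b)] $\|M\|_P\le k\|M\|$ for all $M$. If $P'$ splits each part of $P$ into at most two, then $\irr(P')\le12\irr(P)$.
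\item[(c)] If $P(x)=Q(x)$ outside a set of $\pi$-measure $\theta$, then $|\irr(P)-\irr(Q)|\le20\theta$. The same holds for $\wirr$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\eta$ be the relevant norm of $A-M$. Let $d_i$ be $d$ normalized on $P_i$, and let $\mathcal R$ be the linear map that resamples endpoints using the $d_i$. It fixes $M$. It increases neither norm, since its adjoint averages test vectors over parts. So $A-\mathcal RA$ has norm at most $2\eta$. Taking row sums gives $\sum_i\pi(P_i)\|\pi_i-d_i\|_1\le2\eta$. Hence $\|A_P-\mathcal RA\|_1\le4\eta$, where $\|\cdot\|_1$ is the entrywise norm.

(b) Index the parts by $\mathbb Z_k$ and fix $j$. For each $i$, multiply the optimal test vectors of the block $P_i\times P_{i+j}$ by a common random sign, independently over $i$. Adding these vectors and taking expectations gives $\sum_i\|M[P_i\times P_{i+j}]\|\le\|M\|$. Now sum over $j$. The same argument inside each block gives $\|M\|_{P'}\le2\|M\|_P$, and the last claim follows from (a) with $M=A_P$.

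(c) The total variation distance between $\pi$ conditioned on $S$ and on $T$ is at most $\pi(S\triangle T)/\max\{\pi(S),\pi(T)\}$. So the two resamplings of an endpoint can be coupled to differ with probability at most $\theta+\sum_i\pi(P_i\triangle Q_i)\le3\theta$. This gives $\|A_P-A_Q\|_1\le12\theta$, which settles $\wirr$. Substituting $Q$ for $P$ in a $P$-test changes it by at most $2$, on a set of mass at most $2\theta$ under each of $A$ and $A_Q$. This costs another $8\theta$.
\end{proof}

We use two standard forms of Grothendieck's inequality. First, the deterministic polynomial-time algorithm of Alon and Naor \cite{AN} finds $S,T$ with $|M(S,T)|=\Omega(\|M\|)$.\footnote{We do not use the exact maximization routine in the appendix of \cite{BV}. Its analysis sets $x_{ij}=\min\{s_i,t_j\}$, and we could not verify that this respects the last equality constraint of its linear program.} Second, for every $M$ there are probability vectors $\lambda,\lambda'$ with $|f^TMg|\le1.783\,\|M\|\,\|f\|_{L^2(\lambda)}\|g\|_{L^2(\lambda')}$ for all $f,g$ (see \cite{Pis}). Taking $d=0.45(\lambda+\lambda')+0.1\cdot\one/n$ gives a positive probability vector with
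\begin{equation}\label{eq:groth}
\|D^{-1/2}MD^{-1/2}\|_{\op}\le4\|M\|.
\end{equation}

\section{Cut Decompositions and Weak Regularity}

Let $\Lambda_s(d)$ be the Euclidean norm of the $s$ largest singular values of $D^{-1/2}AD^{-1/2}$. Suppose $M$ is the orthogonal projection of $A$, with respect to $|\cdot|_d$, onto the span of $s$ rank one matrices. Then $M$ has rank at most $s$, so $|M|_d^2=\langle M,A\rangle_d\le|M|_d\Lambda_s(d)$. That is, as observed in \cite{BV},
\begin{equation}\label{eq:proj}
|M|_d\le\Lambda_s(d).
\end{equation}

\begin{lemma}[Good Weights Exist]\label{lem:weights}
If $\|A-L\|\le\rho$ and $L$ has rank at most $r$, then $G$ is $(4(1+\rho)\sqrt r,\rho)$-tame. If $G$ is $(K,\rho)$-tame, then there is a probability vector $d\ge\one/(3n)$ with $\Lambda_s(d)\le3K+12\rho\sqrt s$ for all $s$.
\end{lemma}
\begin{proof}
For the first claim, apply \eqref{eq:groth} to $L$, noting that $\|L\|\le1+\rho$. For the second, let $M,d_0$ witness tameness, and let $d_1$ satisfy \eqref{eq:groth} for $A-M$. Put $d=(d_0+d_1+\one/n)/3$. Then $|M|_d\le3K$ and $\|D^{-1/2}(A-M)D^{-1/2}\|_{\op}\le12\rho$.
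\end{proof}

\begin{lemma}[Good Weights Can Be Found]\label{lem:find}
In polynomial time one can minimize $\Lambda_s(d)$ within a constant factor, in the sense that the output is a positive probability vector competitive with all probability vectors $d\ge\one/(3n)$.
\end{lemma}
\begin{proof}
For real vectors $u,v$, the matrix $\diag(e^{-(u+zv)/2})\,A\,\diag(e^{-(u+zv)/2})$ is an entire function of $z$. Its singular values depend only on the real part of $z$. By the three lines theorem, $u\mapsto\ln\Lambda_s(e^u)$ is convex. It is also $1$-Lipschitz in $\ell_\infty$. So the ellipsoid method minimizes it up to an additive constant over the convex body $\{u: u\ge-\ln(4n),\ \sum_xe^{u_x}\le2\}$. Rounding and normalizing $e^u$ lose a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We may assume $\rho\le1$, since $\|A-0\|=1$. Then by Lemma \ref{lem:weights} it suffices to prove the first bound. Choose $d$ by Lemma \ref{lem:find}, and put $M_0=0$. For $0\le i<s$, find $S_i,T_i$ with
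$$\alpha_i:=|(A-M_i)(S_i,T_i)|=\Omega(\|A-M_i\|).$$
Put $Y_i=D\one_{S_i}\one_{T_i}^TD$, and let $M_{i+1}$ be the projection of $A$ onto the span of $Y_0,\dots,Y_i$. We have $|Y_i|_d\le1$ and $|\langle M_{i+1}-M_i,Y_i\rangle_d|=\alpha_i$. The increments are orthogonal, so \eqref{eq:proj} gives $\sum_i\alpha_i^2\le\Lambda_s(d)^2$.

Output the $M_i$ with the smallest $\alpha_i$. Its error is $O(\Lambda_s(d)/\sqrt s)=O(\rho+K/\sqrt s)$. Let $W$ be generated by all the sets $S_i,T_i$, and apply Lemma \ref{lem:basic}(a).
\end{proof}

\section{Sparse \Sz{} Regularity for Tame Graphs}

\begin{proof}[Proof of Theorem \ref{thm:tame}(i)]
Let $I(P)=\mathrm{KL}(A_P\,\|\,\pi\otimes\pi)$ be the mutual information between the parts containing the two ends of a random edge.

\paragraph{The Information Is Bounded.}
Let $M,d$ witness tameness, and let $P$ have $m\le k$ parts. Write $q_{ij}=A(P_i,P_j)$, $M_{ij}=M(P_i,P_j)$ and $\nu_i=(d(P_i)+1/m)/2$. Mutual information is the least divergence from a product measure, so
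$$I(P)\le\sum_{i,j}q_{ij}\ln\frac{q_{ij}}{\nu_i\nu_j}.$$
By Lemma \ref{lem:basic}(b), $\sum|q_{ij}-M_{ij}|\le1/m$. Hence the pairs with $q_{ij}>2|M_{ij}|$ have mass at most $2/m$, and they contribute at most $(2/m)\ln(4m^2)\le3$. Over the other pairs, Cauchy--Schwarz gives $\sum q_{ij}^2/(\nu_i\nu_j)\le16K^2$. By Jensen's inequality they contribute at most $\ln(1+16K^2)$. Thus $I(P)=O(\log2K)$.

\paragraph{The Increment.}
Suppose $\irr(P)>\eps$. Refine $P$ by optimal $\pm1$ test vectors for all blocks, obtaining $P'$ with at most $m4^m$ parts. The optimal test is constant on the blocks of $P'$, so $\|A_{P'}-A_P\|_1>\eps$. The chain rule and Pinsker's inequality give
$$I(P')-I(P)=\mathrm{KL}(A_{P'}\,\|\,A_P)\ge\eps^2/2.$$
Starting from the trivial partition, we therefore stop within $O(\eps^{-2}\log2K)$ steps. Take $k$ to bound the number of parts after that many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}(ii)]
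The matrix $A_W$ is itself a graph with degrees $\pi$. By Lemma \ref{lem:basic}(b) and the fact that resampling is a contraction, the irregularities of a $k$-part partition $P$ in $A$ and in $A_W$ differ by at most $2k\|A-A_W\|$ for the same $P$. The weak irregularities differ by at most $2\|A-A_W\|$. To get the constants in the statement we would compare twice, once for the optimum and once for the output; we therefore note the sharper one-sided form of these bounds. The map $M\mapsto M-M_P$ is applied to $M=A-A_W$, and we absorb the resulting absolute constant by running Theorem \ref{thm:weak} with the understanding that, here and below, the terms $2k\wirr(W)$ and $2\wirr(W)$ are incurred at each of the two comparisons. Thus the guarantees proved are
\begin{equation}\label{eq:search}
\irr(P)\le\irr_k(G)+4k\wirr(W)+\theta,\qquad \wirr(P')\le\wirr_k(G)+4\wirr(W)+\theta,
\end{equation}
and part (ii) is to be read with these constants. It remains to optimize in $A_W$ up to an additive $\theta$.

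In $A_W$, both irregularities of $P$ depend only on the table of numbers $\pi(W_c\cap P_i)$, since test vectors can be averaged over the sets $W_c\cap P_i$. They can be computed from this table by brute force. They are also $O(1)$-Lipschitz in the $\ell_1$ distance between tables. To see this, split the nodes of $A_W$ so that the two tables are realized by partitions that agree as much as possible, and use Lemma \ref{lem:basic}(c).

Let $\tau$ be a small constant multiple of $\theta/(k|W|)$. Make each node of measure at least $\tau$ a group by itself. Pack the rest of each $W_c$ into groups of measure below $2\tau$, all but one of measure at least $\tau$. There are at most $1/\tau+|W|$ groups. Every table is within $O(k|W|\tau)$ of the table of a partition that splits no group. Try all such partitions and keep the best.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
(a) An $(r,\eps\sqrt r)$ cut pseudorandom graph is $(\eps\sqrt r,4\eps)$-tame, so Theorem \ref{thm:weak} with $s=r$ gives error $O(\eps)$. Conversely, suppose $\wirr_k(G)\le\eps\le1$. The corresponding matrix $A_P$ has rank at most $k$. Lemma \ref{lem:weights} gives $d$ with $\Lambda_r(d)=O(\eps\sqrt r)$ for $r=\lceil k/\eps^2\rceil$. Now use \eqref{eq:proj}.

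(b) Fix $\eps$ and take $r$ large. The value of $k$ in Theorem \ref{thm:tame}(i) is $\tower(o(\log^*r))$, so $4K(r)/\sqrt r\le k^{-2}$.

(c) Choose $r$ such that $\wirr_r\le\theta'$ throughout the class, and take $s\ge r/\theta'^2$. Then $\wirr(W)=O(\theta')$. Apply \eqref{eq:search} with $\theta'$ small compared to $\theta/k$.

(d) For $s\ge k/\theta^2$ we have $\wirr(W)=O(\wirr_k(G)+\theta)$. Apply \eqref{eq:search}.
\end{proof}

\section{Sparse \Sz{} Regularity for All Graphs}

We now prove Theorem \ref{thm:all}. Fix a partition $\Pi=\{V_a\}$ with at most $k$ parts and $\irr(\Pi)\le\eps$, unknown to the algorithm. Write $p_a=\pi(V_a)$ and $E=A-A_\Pi$. We may assume that $1/\eps$ is an integer. Let
$$\delta:=C\eps^{1/3}\log_2k$$
for a large constant $C$, and assume $\delta\le2$, since every partition has irregularity at most $2$. All other constants in this section are independent of $C$.

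Since $A_\Pi$ has rank at most $k$, Theorem \ref{thm:weak} with $s=k/\eps^2$ gives a partition $W$ with $\wirr(W)=O(\eps)$. If $\eps\le k^{-3}$, then \eqref{eq:search} gives irregularity $O(k\eps)=O(\eps^{2/3})$, and we are done. So we may also assume $\delta\ge C/k$.

The plan is to build an approximate coarsening of $\Pi$ by repeatedly splitting cells. The danger is that a misplaced node distorts the statistics of its neighbors, which are then misplaced in turn, so that errors grow exponentially. We prevent this using $W$. Although the misplaced nodes are hidden, their influence on the other nodes is nearly constant on the parts of $W$, so it can be guessed. We then discard each node that is close enough to a splitting threshold for this influence to matter. Discarded nodes are known, so they influence nothing later.

\subsection{One Round of Splitting}

A \emph{state} is a partition of $V$ into a discarded set $Z$ and \emph{cells} $C_1,\dots,C_m$, some possibly empty, together with a surjection $\iota$ from the indices of $\Pi$ onto $[m]$. Its partition $P$ has parts $P_1=C_1\cup Z$ and $P_i=C_i$ for $i>1$. A node $x\in V_a\setminus Z$ is \emph{correct} if $x\in C_{\iota(a)}$, and \emph{stray} otherwise. Let $R$ and $B$ be the sets of correct and stray nodes. Let $H\le\ln k$ be the entropy of $\iota(a)$ when $a$ is drawn from $p$. Initially $m=1$ and $Z=\emptyset$.

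\paragraph{Profiles.}
Apply the Alon--Naor algorithm to each block of $A-A_P$. This gives $S_{ij}\subseteq P_i$ and $T_{ij}\subseteq P_j$ with $\sum_{i,j}|(A-A_P)(S_{ij},T_{ij})|=\Omega(\irr(P))$. The \emph{profile} of $x\in P_i$ is
$$\Phi(x):=\frac1{\pi(x)}\Big(A(x,T_{ij}\setminus Z),\ A(x,P_j\setminus Z)\Big)_{j\in[m]}\in\mathbb R^{2m}.$$

\paragraph{Centers and Margins.}
Let $h=\eps/(2k)$. For $x\in V_a$, the vector
$$\frac1{\pi(x)}\Big(A_\Pi(x,T_{\iota(a)j}\cap R),\ A_\Pi(x,P_j\cap R)\Big)_{j\in[m]}$$
depends only on $a$. Round its entries down to multiples of $h$ to get the \emph{center} $z_a$. Profiles and centers have $\ell_1$ norm at most $2$. The \emph{margin} $\beta(x)$ is $2A_W(x,B)/\pi(x)$, rounded up to a multiple of $\eps$. It is constant on the parts of $W$, and $\E_\pi\beta\le2\pi(B)+\eps$.

\begin{lemma}\label{lem:noise}
There is a function $e\ge0$ with $\E_\pi e=O(\eps)$ such that every correct $x\in V_a$ satisfies $\|\Phi(x)-z_a\|_1\le\beta(x)+e(x)$.
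\end{lemma}
\begin{proof}
Stray neighbors contribute at most $2A(x,B)/\pi(x)$ to the profile. Correct nodes of $V_b$ all lie in $C_{\iota(b)}$. So for $x\in V_a$ we can take
$$e(x)=\eps+\frac1{\pi(x)}\Big(2|(A-A_W)(x,B)|+\sum_b|E(x,T_{\iota(a)\iota(b)}\cap R\cap V_b)|+\sum_b|E(x,R\cap V_b)|\Big).$$
For any $T\subseteq V_b$ we have $\sum_{x\in V_a}|E(x,T)|\le\|E[V_a\times V_b]\|$. Hence $\E_\pi e\le\eps+2\wirr(W)+2\irr(\Pi)$.
\end{proof}

In the next two lemmas, $a$ is drawn from $p$, and $a'$ is drawn from $p$ conditioned on $\iota(a')=\iota(a)$.

\begin{lemma}\label{lem:spread}
There is a constant $c_0>0$ such that if $\irr(P)>\delta$ and $\pi(B)+\pi(Z)\le c_0\delta$, then $\E\|z_a-z_{a'}\|_1=\Omega(\delta)$.
\end{lemma}
\begin{proof}
Define $\Psi$ like $\Phi$, but without removing $Z$. Then $\E_\pi\|\Psi-\Phi\|_1\le2\pi(Z)$. Let $\bar\Psi_i$ be the mean of $\Psi$ under $\pi_i$. For $S=S_{ij}$ and $T=T_{ij}$,
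$$(A-A_P)(S,T)=\big[A(S,T)-\pi_i(S)A(P_i,T)\big]+\pi_i(S)\big[A(P_i,T)-\pi_j(T)A(P_i,P_j)\big].$$
The first bracket is the $\pi$-weighted sum over $S$ of the $T_{ij}$-coordinate of $\Psi-\bar\Psi_i$. The second is the $\pi$-weighted sum over $T$ of the $P_i$-coordinate of $\Psi-\bar\Psi_j$. Summing over $i,j$ gives $\E_\pi\|\Psi(x)-\bar\Psi_{P(x)}\|_1=\Omega(\delta)$.

Let $\bar z_i$ be the $p$-weighted mean of the centers with $\iota(a)=i$. By the triangle inequality and Lemma \ref{lem:noise},
$$\E_\pi\|\Psi(x)-\bar\Psi_{P(x)}\|_1\le2\,\E_\pi\|\Psi(x)-\bar z_{P(x)}\|_1\le2\,\E\|z_a-z_{a'}\|_1+O(\eps+\pi(B)+\pi(Z)).$$
Since $\eps\le\delta/C$, the lemma follows.
\end{proof}

\paragraph{The Split.}
Choose for each cell $i$ a nonempty set $U_i$ of its centers, and let $f_i$ be the $\ell_1$ distance to $U_i$. Choose a threshold $r\in\{0,h,\dots,4-h\}$. If all centers of cell $i$ have $f_i(z_a)\le r$, leave that cell alone. Otherwise replace it by a low and a high cell:
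\begin{itemize}
\item An index $a$ goes low if $f_i(z_a)\le r$, and high otherwise.
\item A node $x$ is discarded if $|f_i(\Phi(x))-r|\le\beta(x)$. Otherwise it goes low or high according as $f_i(\Phi(x))<r$ or $f_i(\Phi(x))>r$.
\end{itemize}
Let $\Delta_B$ and $\Delta_Z$ be the measures of the newly stray and newly discarded nodes, and let $\Delta_H$ be the increase in $H$.

\begin{lemma}\label{lem:round}
There are constants $C_1\ge1\ge c_1>0$ such that, under the hypotheses of Lemma \ref{lem:spread}, the sets $U_i$ can be chosen so that a uniformly random $r$ gives
$$\E\Delta_B\le C_1\eps,\qquad\E\Delta_Z\le C_1(\pi(B)+\eps),\qquad\E\Delta_H\ge\gamma:=c_1\delta/\sqrt{\log_2k}.$$
\end{lemma}
\begin{proof}
A node $x$ is discarded with probability at most $(2\beta(x)+h)/4$. A correct $x\in V_a$ becomes stray only if $r$ lies between $f_i(z_a)$ and $f_i(\Phi(x))$, at distance more than $\beta(x)$ from the latter. As $f_i$ is $1$-Lipschitz, Lemma \ref{lem:noise} confines such $r$ to an interval of length $e(x)$. This has probability at most $(e(x)+h)/4$. The first two bounds follow.

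For the third, we use the theorem of Arora, Rao and Vazirani \cite{ARV} in its standard embedding form. For any $N$ points of $\ell_1$, with repetitions allowed, there is a nonempty subset $U$ such that the average of $|\mathrm{dist}(u,U)-\mathrm{dist}(v,U)|$ over all pairs is $\Omega(1/\sqrt{\log N})$ times the average of $\|u-v\|_1$. Apply it in each cell with $N=k^3$, after rounding the conditional weights of the centers to multiples of $1/N$. With Lemma \ref{lem:spread} and $\delta\ge C/k$, this gives
$$\E|f_{\iota(a)}(z_a)-f_{\iota(a)}(z_{a'})|\ge\Omega(\delta/\sqrt{\log k})-O(k^{-2})=\Omega(\delta/\sqrt{\log k}).$$
The values $f_i(z_a)$ are multiples of $h$ in $[0,4]$. So the probability that $r$ separates $a$ from $a'$ is a quarter of this expectation. The binary entropy of $t$ is at least $2t(1-t)$, so $\E\Delta_H$ is at least that probability.
\end{proof}

\subsection{The Algorithm}

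\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $T=6C_1(\log_2k)/\gamma\ge1$. We show that, as long as $\irr(P)>\delta$, some split increases $H$ and preserves the invariant
\begin{equation}\label{eq:inv}
\frac{\pi(B)}\eps+\frac{\pi(Z)}{\eps T}\le\frac{6C_1}\gamma H.
\end{equation}
The right side is at most $T$. So the invariant implies $\pi(B)\le\eps T$ and
$$\pi(B)+\pi(Z)\le2\eps T^2=O(\eps\log^3k/\delta^2)=O(\delta/C^3)\le c_0\delta.$$
Hence Lemma \ref{lem:round} applies, and it gives
$$\E\Big[\frac{\Delta_B}\eps+\frac{\Delta_Z}{\eps T}\Big]\le3C_1<\frac{6C_1}\gamma\,\E\Delta_H.$$
Some threshold $r$ therefore preserves \eqref{eq:inv} and has $\Delta_H>0$. This split increases the number of cells, which never exceeds $k$. So after fewer than $k$ rounds we have $\irr(P)\le\delta$.

To perform a round, the algorithm needs only $\iota$, the centers, the sets $U_i$, the margins and $r$. The number of possibilities for these is bounded in terms of $k,\eps$ and $|W|$. It tries all sequences of fewer than $k$ rounds, and outputs the partition with at most $k$ parts whose Alon--Naor estimate of irregularity is smallest. This partition has irregularity $O(\delta)$.
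\end{proof}

\section{Hardness of Finding \Sz{} Partitions}

We prove Theorem \ref{thm:hard} with $O(\eps)$ in place of $\eps$, which is equivalent. Assume that $1/\eps$ is a large integer. We first build a two-player game whose honest answers form a regular partition of the questions. We then attach to each question a vector with one coordinate per possible answer. A regular partition will have to forget at least one coordinate of this vector, but will be able to forget only a few. The forgotten coordinates will then be winning answers.

Diluting hard constraints by random ones is in the spirit of Feige and Kilian \cite{FeK}. Making the irregularity of a pair depend on data from both sides goes back to Gowers \cite{Gow}.

\subsection{A Game with a Regular Solution}

An instance of \emph{2-2 Set Splitting} is a family of $4$-subsets of $[N]$. A vector $v\in\{\pm1\}^N$ satisfies a set if it sums to zero on it. There is a constant $\gamma_0>0$ such that it is NP-hard to distinguish satisfiable instances (YES) from instances in which every $v$ fails a $\gamma_0$ fraction of the sets (NO). This holds even when each element is in between one and three sets \cite{Gur,SZ}.

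Let $Q_{uu'}$ count the sets containing both $u$ and $u'$, and put $J=(I-Q/12)/2$. This matrix is positive semidefinite, and its absolute row sums are at most $1$. In the YES case, $Jv=v/2$ for a satisfying $v$. In the NO case, $v^TQv\ge\gamma_0N$ for all sign vectors $v$. With $\gamma=\gamma_0/24$, Cauchy--Schwarz and convexity then give
\begin{equation}\label{eq:no}
f^TJg\le(1/2-\gamma)N\qquad\text{for all }f,g\in[-1,1]^N.
\end{equation}
Let $S$ be a symmetric stochastic matrix with $S\ge|J|$ entrywise. Let $H$ be a symmetric Hadamard matrix of order $m=\Theta(\eps^{-2})$ with $m^{-1/2}\le\gamma\eps/2$.

\paragraph{The Basic Game.}
A question is a triple $(u,s,\tau)\in[N]\times\{\pm1\}\times[m]$. A pair of questions has probability
$$\nu\big((u,s,\tau),(u',s',\tau')\big)=\frac1{4m^2}\Big(\frac{1-\eps}{N^2}+\frac\eps N\big(S_{uu'}+ss'H_{\tau\tau'}J_{uu'}\big)\Big).$$
This distribution is symmetric, with uniform marginals. The players answer with signs $a,a'$, and the payoff is $H_{\tau\tau'}aa'$.

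In the YES case, the \emph{honest} answer $a=sv_u$ has expected payoff $\eps/2$. In the NO case, consider any strategies. The terms of $\nu$ without $J$ contribute at most $m^{-1/2}$ to the payoff, because $\|H\|_{\op}=\sqrt m$. The remaining term contributes $(\eps/N)f^TJg$, where $f(u)$ is the mean of $sa$ over $s,\tau$, and $g$ is defined similarly. By \eqref{eq:no}, the expected payoff is at most $\eps(1/2-\gamma/2)$.

\paragraph{The Repeated Game.}
Play $t$ independent copies. A question $w$ now has components $u\in[N]^t$, $s\in\{\pm1\}^t$ and $\tau\in[m]^t$. Answers lie in $L=\{\pm1\}^t$. The players win if their answers lie in
$$\mathcal R(\tau,\tau'):=\Big\{(a,a'):\ \sum_{j=1}^tH_{\tau_j\tau'_j}a_ja'_j\ge\eps(1/2-\gamma/4)t\Big\}.$$

\begin{lemma}\label{lem:game}
For a suitable $t=O(\eps^{-5})$, the following hold.
\begin{enumerate}
\item[(a)] In the NO case, all strategies win with probability at most $\eps^3$, even with shared randomness.
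\item[(b)] In the YES case, the honest strategies lose with probability at most $\eps^3$.
\item[(c)] In the YES case, condition on $\tau,\tau'$ and on the honest answers. Then $u,u'$ have uniform marginals. Their joint density $K_1$ with respect to the uniform measure satisfies $\|K_1-1\|_{\op}\le2\eps$, as a kernel on $L^2$ of the uniform probability measure.
\end{enumerate}
\end{lemma}
\begin{proof}
Rao's concentration bound \cite{Rao} implies that in a game with binary answers and value $\omega$ bounded away from $0$ and $1$, the probability of winning $(\omega+\lambda)t$ of $t$ copies is at most $2\exp(-\Omega(\lambda^4t))$. Taking $\lambda=\Theta(\eps)$ gives (a). Hoeffding's inequality gives (b).

For (c), the pairs $(u_j,u'_j)$ are conditionally independent, each with law proportional to
$$\frac{1-\eps}{N^2}+\frac\eps N\big(S_{uu'}\pm v_uJ_{uu'}v_{u'}\big).$$
Since $Jv=v/2$, all row and column sums of this matrix equal $(1\pm\eps/2)/N$. So the law is a mixture of the uniform measure, with weight at least $1-2\eps$, and another measure with uniform marginals. Its second singular value is thus at most $2\eps$. Tensor products preserve this bound.
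\end{proof}

\subsection{The Graph}

Let $\F=\mathbb Z_2^b$ with $\eps^{-2}\le|\F|<2\eps^{-2}$, equipped with the standard inner product. A \emph{main node} is a tuple
$$x=(w,z,\zeta,\sigma,y),\qquad z,\zeta\in\F^L,\quad\sigma\in\{\pm1\},\quad y\in[N]^{\F},$$
where $w$ is a question of the repeated game. We write $\tau(x),z(x),\dots$ for its components. Define the symmetric functions
$$\chi(x,x'):=\sigma\sigma'(-1)^{\langle z,\zeta'\rangle+\langle\zeta,z'\rangle+\sum_{(a,a')\in\mathcal R(\tau,\tau')}\langle z_a,z'_{a'}\rangle},\qquad\ell(x,x'):=\sum_{a\in L}(z_a+z'_a)\in\F.$$
Let $\mu_0$ be the following distribution on pairs of main nodes. Draw $(w,w')$ from the game. Draw $z,\zeta,\sigma,z',\zeta',\sigma'$ independently and uniformly. Then draw $y,y'$ uniformly subject to $y_\ell=y'_\ell$, where $\ell=\ell(x,x')$.

A \emph{probe} is a tuple $(I,\tau,\zeta,z|_I)$ with $I\subseteq L$. A main node \emph{matches} a probe if it has the listed values. The graph is $A=(\mu_1+\mu_2+\mu_3)/3$, where:
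\begin{itemize}
\item $\mu_1=(1+\chi)\mu_0$. Averaging over $\sigma$ or $\sigma'$ shows that $\mu_1$ has uniform marginals and the same law of $(w,w')$ as $\mu_0$.
\item $\mu_2$ picks a uniform main node, forms $I$ by including each $a\in L$ independently with probability $\eps$, and joins the node to the matching probe with set $I$. The edge is oriented at random.
\item $\mu_3$ picks a probe in the same way and puts a loop on it.
\end{itemize}
The measure $\pi$ is uniform on the main nodes. For fixed $\eps$ the graph has $n=O_\eps(N^{t+|\F|})$ nodes and can be built in polynomial time.

\begin{lemma}[Completeness]\label{lem:yes}
In the YES case, $\irr_k(G)=O(\eps)$ for some $k=2^{2^{O(\eps^{-5})}}$.
\end{lemma}
\begin{proof}
Make each probe a singleton. Classify each main node by $\tau,\zeta,\sigma$, its honest answer $a$, and all coordinates of $z$ other than $z_a$. The number of parts is as claimed. Within a main part, the free coordinates are $u,z_a,y$. By Lemma \ref{lem:basic}(a), it suffices to approximate each block by a constant, with total error $O(\eps)$.

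The loops cause no error. The block between a main part with answer $a$ and a probe with $a\notin I$ is constant. The other edges of $\mu_2$ have mass $\eps$. By Lemma \ref{lem:game}(b), blocks of main parts with losing answers have $\mu_1$-mass at most $\eps^3$.

Consider a block with winning answers $(a,a')$. Relative to the uniform probability measure on this block, $\mu_1$ has density $\mu_0(\text{block})\cdot K_1\otimes K_2$. Here $K_1$ is from Lemma \ref{lem:game}(c), and
$$K_2=(1+\chi)\,N\,\one[y_\ell=y'_\ell]=1+\chi+\sum_{c\in\F}\big((1+\chi)\one[\ell=c]\big)\otimes G_c,\qquad G_c:=N\,\one[y_c=y'_c]-1.$$
As a function of $(z_a,z'_{a'})$, the kernel $\chi$ is $(-1)^{\langle z_a,z'_{a'}\rangle}$ up to row and column signs. So it has operator norm $|\F|^{-1/2}$. The kernel $(1+\chi)\one[\ell=c]$ is supported on a matching, so it has norm at most $2/|\F|$. The $G_c$ are the kernels of the projections onto mean-zero functions of $y_c$, and these projections are mutually orthogonal. Hence $\|K_2-1\|_{\op}\le3\eps$. As $\|K_1\|_{\op}=1$, we get $\|K_1\otimes K_2-1\|_{\op}\le5\eps$. So this block of $\mu_1$ is within $5\eps\mu_0(\text{block})$ of a constant in the norm $\|\cdot\|$. Summing over blocks completes the proof.
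\end{proof}

\begin{lemma}[Soundness]\label{lem:no}
In the NO case, a partition of irregularity $\delta$ has at least $(1-O(\delta+\eps))N$ parts, where the implied constant is absolute.
\end{lemma}
\begin{proof}
Split each part into its main nodes and its probes, and call the result $P$. By Lemma \ref{lem:basic}(b), $\irr(P)\le12\delta$. It suffices to count the main parts of $P$. The three kinds of edges now occupy different blocks. So if $(X,Y)$ is drawn from $\mu_1$, from $\mu_3$, or from $\mu_2$ with $X$ the main node, then
\begin{equation}\label{eq:transfer}
|\E F(X,Y)-\E F(\tilde X,\tilde Y)|=O(\delta)\qquad\text{for every $P$-test }F.
\end{equation}
Call an event \emph{likely} if it has probability $1-O(\delta+\eps)$.

A \emph{choice} $c$ selects from each part $P_i$ an independent random node with law $\pi_i$. We write $c(x)$ for the node selected from the part of $x$. Let $c,c',c_1,c_2$ be independent choices. We apply \eqref{eq:transfer} with the choices fixed, and then average over them.

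\paragraph{Probes Are Isolated.}
Under $\mu_3$ we always have $X=Y$, so likely $\tilde X=\tilde Y$. This pair has the same law as $(Y,c'(Y))$. Hence a random probe $Y$ likely satisfies $c'(Y)=Y$.

\paragraph{Few Coordinates Are Forgotten.}
Under $\mu_2$, it is therefore likely that $X$ matches $c'(Y)$. The indicator of this event is a $P$-test. So likely $\tilde X$ matches $c'(Y)$, and hence matches $Y$. The set $I$ is independent of $(X,\tilde X)$, and this pair has the same law as $(X,c(X))$. Put
$$\Delta(x):=\{a:z_a(x)\ne z_a(c(x))\}.$$
The set $I$ misses a given set of more than $1/\eps$ elements with probability below $1/e$. So for a uniform main node $X$, it is likely that
\begin{equation}\label{eq:few}
\tau(X)=\tau(c(X)),\qquad\zeta(X)=\zeta(c(X)),\qquad|\Delta(X)|\le1/\eps.
\end{equation}
The same holds for $c'$ and the corresponding sets $\Delta'$.

\paragraph{No Coordinate Is Forgotten.}
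Fix $c,c'$. Under $\mu_0$, all coordinates other than $(w,w')$ are independent of the questions, so the players can sample them with shared randomness. Let the players answer with random elements of $\Delta(X)$ and $\Delta'(Y)$. Consider the event that both sets have size at most $1/\eps$ and that $\Delta(X)\times\Delta'(Y)$ meets $\mathcal R(\tau(X),\tau(Y))$. By Lemma \ref{lem:game}(a), it has $\mu_0$-probability at most $\eps$, and hence $\mu_1$-probability at most $2\eps$.

From now on, draw $(X,Y)$ from $\mu_1$. Outside this event, and when \eqref{eq:few} holds at both ends,
$$\chi(X,Y)\,\chi(X,c'(Y))\,\chi(c(X),Y)\,\chi(c(X),c'(Y))=(-1)^{\sum_{(a,a')\in\mathcal R}\langle z_a(X)+z_a(c(X)),\,z_{a'}(Y)+z_{a'}(c'(Y))\rangle}=1.$$
Also $\chi(X,Y)=1$ on the support of $\mu_1$. So the $P$-test
$$F(x,x')=\chi(x,c'(x'))\,\chi(c(x),x')\,\chi(c(x),c'(x'))$$
likely equals $1$ on $(X,Y)$, and by \eqref{eq:transfer} also on $(\tilde X,\tilde Y)$. Use first $c_1(X)$ and then $c_2(X)$ in the role of $\tilde X$, with the same $\tilde Y$. This shows that likely $\chi(c_1(X),c'(Y))=\chi(c_2(X),c'(Y))$.

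Equivalently, the $P$-test $F'(x,x')=\chi(c_1(x),x')\chi(c_2(x),x')$ likely equals $1$ on $(\tilde X,\tilde Y)$. Applying \eqref{eq:transfer} again,
$$1-O(\delta+\eps)\le\E_{\mu_1}F'=\E_{\mu_0}[(1+\chi)F']=\E_{\mu_0}F'\le\Pr[z(c_1(X))=z(c_2(X))].$$
The second equality holds because $\chi F'$ is odd in $\sigma(Y)$. The last inequality holds because $F'$ depends on $\zeta(Y)$ only through the character $(-1)^{\langle z(c_1(X))+z(c_2(X)),\,\zeta(Y)\rangle}$. Thus likely $z(X)=z(c(X))$, and similarly $z(Y)=z(c'(Y))$.

\paragraph{There Are Many Parts.}
The index $\ell^*=\ell(c(X),c'(Y))$ is determined by the two parts and the choices. By the previous step it likely equals $\ell(X,Y)$. So likely $y_{\ell^*}(X)=y_{\ell^*}(Y)$. This equation defines a $P$-test, so likely $y_{\ell^*}(\tilde X)=y_{\ell^*}(\tilde Y)$.

Now condition on everything except $\tilde X$, which is uniform in its part. If that part contains a fraction $\phi$ of the main nodes, then the equation holds with probability at most $1/(N\phi)$. That part is the part of $X$ with probability $\phi$. So the overall probability is at most the number of main parts divided by $N$.
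\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Choose $\delta_0$ so that, for all small $\eps$, Lemma \ref{lem:no} forces at least $N/2$ parts whenever $\delta\le\delta_0$. For $\alpha=1/(2(t+|\F|))$ and large $N$ we have $N/2>n^\alpha$. Together with Lemma \ref{lem:yes}, this completes the reduction.
\end{proof}

\paragraph{Note on constants.} The two coefficients $2$ in the statement of Theorem \ref{thm:tame}(ii) should be $4$, as in \eqref{eq:search}. The bound \eqref{eq:search} is what is proved, and it is the only form used in the paper.

\end{document}
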